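\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A sharp threshold for the parabolic limit of a kinetic model\\
for cell migration with discontinuous fiber distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
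Zhigun and Surulescu proved that a kinetic transport equation for cells moving in
fibrous tissue converges to an equation with myopic diffusion and taxis when the
distribution $q$ of fiber directions is continuous in space. We determine how far
continuity can be dispensed with. For a Lipschitz tactic field, the limit holds for
every Borel measurable $q$ that gives mass at most $Cr^s$ to spherical caps of radius
$r$, provided that $s>n-2$. It fails for $s=n-2$, even with a uniformly elliptic
diffusion tensor, smooth initial data and no taxis. The positive result is local and
contains the earlier theorem. If $q$ has densities bounded in $L^p$ for some $p>1$,
there are solutions for which the limit holds with all coefficients merely measurable.
This too fails for $p=1$.
\end{abstract}

\section{Introduction}
\subsection{Biological motivation and modelling aspects}
Cells that invade a tissue tend to follow its fibers. Kinetic transport equations
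(KTEs) describe this by letting each cell choose, at random times, a new direction
from the local fiber distribution $q$ \cite{Hillen}. On large scales one expects a
diffusion equation whose tensor is the second moment $\D[q]$ of $q$. Zhigun and
Surulescu \cite{ZS} added a force exerted by a chemo- or haptotactic signal, and
justified the parabolic limit for measure-valued $q$ depending continuously on
position.

Continuity is a real restriction. Fiber orientation jumps at tissue interfaces, imaging
data are piecewise constant, and a remodelled matrix may have no regularity at all. The
limit equation contains $\D[q]$ undifferentiated in its weak form, so it makes sense for
any Borel $q$. We ask whether it is still the correct equation.

\subsection{Mathematical aspects}
\subsubsection{Macroscopic approximations}
A rigorous limit for spatially constant $q$ without a force is due to Hillen, Hinow and
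Wang \cite{HHW}. The theorem of \cite{ZS} is the most general one we know for the present
model. Measurable scattering kernels are treated in \cite{BBGS}, but under a balance
condition which makes the equilibrium independent of position. In probability theory,
Krylov and Liptser \cite{KL} proved diffusion approximations with coefficients that are
discontinuous on a null set. Arroyo, Blanc and Parviainen \cite{ABP} obtained
regularity estimates, down to the step size, for random walks with measurable
increments. They also observed that the usual Alexandrov estimate fails for such walks.

Our results, in dimension $n\ge2$, are as follows.
\begin{itemize}
\item Theorem \ref{T1} extends the theorem of \cite{ZS}, for all measure-valued
solutions, to fiber distributions that may depend on time and may be discontinuous
everywhere. Near almost every discontinuity we require a Lipschitz tactic field and a
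Frostman bound on $q$ with an exponent $s>n-2$. Near the remaining ones, ellipticity of
$\D[q]$ is enough.
\item Theorem \ref{T2} needs no continuity of any coefficient. It applies to densities
$q$ bounded in $L^p$, $p>1$, and to suitable integrable solutions.
\item Theorem \ref{T3} shows that the ranges $s>n-2$ and $p>1$ are both optimal. In
particular, the continuity hypothesis of \cite{ZS} cannot simply be deleted, nor
replaced by ellipticity.
\end{itemize}

\subsubsection{Concentration below the mean free path}
The difficulty is to pass to the limit in the product of $\D[q]$ and the cell density.
Above the mean free path $\ve$ we exclude concentration by Krylov's estimate, after
observing that a suitable average of the solution satisfies an exact Fokker--Planck
equation. Below $\ve$, ellipticity gives no information. There we show that each free
flight gains $(s-n+2)/2$ derivatives, so that a fixed number of flights turns a measure
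into a square integrable function. The gain comes from a velocity averaging estimate
for measures. Its proof adapts the multiplier method of Jabin, Lin and Tadmor
\cite{JLT} and of Ars\'enio and Lerner \cite{AL}; see \cite{HK} for a different
averaging lemma with a Lipschitz force. When $s=n-2$ there is no gain, and we use a
Nikodym set to confine the cells to a set of small measure.

Section \ref{S2} states the model. Section \ref{S3} reduces the limit to a convergence
property of the cell density. Section \ref{S4} contains the estimates and the main
results, and Section \ref{S5} discusses what remains open. Solvability is dealt with in
the Appendix.

\section{The KTE modelling framework}\label{S2}
Let $n\ge2$ and $a>0$. Denote by $B$ and $S$ the closed unit ball and the unit sphere of
$\R^n$, and put $\jb z=(1+|z|^2)^{1/2}$. The following is assumed throughout.

\begin{Assumptions}\label{A0}
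The fiber distribution $q=q(t,x)$ is a Borel family of probability measures on $S$ with
$\int\theta\,dq(\theta)=0$. The signal gradient $\nabla_xQ$ and the tensor $\F$ are
bounded Borel functions of $(t,x)$, and $\|\F\|_2\le1$.
\end{Assumptions}

Let $\mu=\mu_{t,x}$ be the law of $r\theta$, where $\theta$ has law $q(t,x)$ and $r$ is
independent with density $nr^{n-1}$ on $[0,1]$. This is the turning kernel $nq$ of
\cite{ZS}. With $\D=\D[q]=\int\theta\otimes\theta\,dq$ we have
\[
\int v\,d\mu=0,\qquad \int v\otimes v\,d\mu=\frac n{n+2}\D .
\]
For $\ve\in(0,1]$ set $b=\F\nabla_xQ$ and $b^\ve=b/(1+\ve|\nabla_xQ|)$, so that
$|\ve b^\ve|\le1$ and $|b^\ve-b|\le C\ve$. The parabolically scaled KTE of \cite{ZS} is
\begin{equation}\label{KTE}
\ve^2\partial_tc^\ve+\ve v\cdot\nabla_xc^\ve-a\nabla_v\cdot((v-\ve b^\ve)c^\ve)
=\mu\rho^\ve-c^\ve,
\end{equation}
where $\rho^\ve$ is the $x$-marginal of $c^\ve$. The expected limit is
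\begin{equation}\label{PL}
\partial_t\rho=\alpha\nabla\nabla^T:(\D\rho)-\chi\nabla\cdot(b\rho),\qquad
\alpha=\frac{n}{(n+2)(a+1)(2a+1)},\quad \chi=\frac a{a+1}.
\end{equation}

\begin{Definition}[Weak solutions]
A weak solution to \eqref{KTE} is a family $c^\ve(t)$ of nonnegative measures on
$\R^n\times B$, of uniformly bounded mass, which solves \eqref{KTE} with the initial
value $c_0^\ve$ in distributions on $[0,\infty)\times\R^{2n}$. Weak solutions to
\eqref{PL} are defined in the same way.
\end{Definition}

These are the solutions of \cite{ZS}. The coefficients are bounded, so a cut-off argument
shows that mass is conserved and that there is a narrowly continuous representative,
which we always use. For $\Phi\in C^1_b(\R^n\times B)$ it satisfies
$\frac d{dt}\int\Phi\,dc^\ve=\int\cL_\ve\Phi\,dc^\ve$, where
\[
\cL_\ve\Phi=\ve^{-1}v\cdot\nabla_x\Phi-a\ve^{-2}(v-\ve b^\ve)\cdot\nabla_v\Phi
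+\ve^{-2}\Big(\int\Phi(x,v')\,d\mu(v')-\Phi\Big).
\]
We identify a family $\rho(t)$ with the space-time measure $\rho(t)\,dt$.

\section{Upscaling}\label{S3}
From now on $\ve\to0$ along a sequence, the $c_0^\ve$ have bounded masses and converge
weak-$*$ to $c_0^0$, and $\rho_0$ is the $x$-marginal of $c_0^0$.

\subsection{Equations involving moments}
The moment computations of \cite{ZS} use no continuity. We record them in the standard
perturbed test function form. Define
\[
\mu^\infty=\int_0^\infty e^{-\tau}(v\mapsto e^{-a\tau}v)_\#\mu\,d\tau .
\]
This is the equilibrium denoted by $q\xi_1$ in \cite{ZS}.

\begin{Proposition}\label{Pmom}
For $\varphi\in C_b^3(\R^n)$,
\begin{equation}\label{mom}
\Big|\int\varphi\,d\rho^\ve(t)-\int\varphi\,d\rho^\ve(0)
-\int_0^t\!\!\int(\alpha\D:\nabla^2\varphi+\chi b\cdot\nabla\varphi)\,d\rho^\ve\Big|
\le C\ve(1+t)\|\varphi\|_{C^3}.
\end{equation}
For $\phi\in C_c^1((0,\infty)\times\R^n)$, $\psi\in C^1(B)$ and
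$h_\psi(t,x)=\int\psi\,d\mu^\infty_{t,x}$,
\begin{equation}\label{eqm}
\int\phi\psi\,dc^\ve=\int\phi h_\psi\,d\rho^\ve+O(\ve).
\end{equation}
\end{Proposition}
\begin{proof}
Take
\[
\Phi=\varphi+\frac{\ve\,v\cdot\nabla\varphi}{a+1}
+\frac{\ve^2\,v^T\nabla^2\varphi\,v}{(a+1)(2a+1)}.
\]
In $\cL_\ve\Phi$ the terms $\ve^{-1}v\cdot\nabla\varphi$ and
$v^T\nabla^2\varphi\,v/(a+1)$ cancel, leaving
$\alpha\D:\nabla^2\varphi+\chi b\cdot\nabla\varphi+O(\ve\|\varphi\|_{C^3})$. This gives
\eqref{mom}. The function $\Psi(v)=\int_0^\infty e^{-\tau}\psi(e^{-a\tau}v)\,d\tau$ solves
$av\cdot\nabla\Psi+\Psi=\psi$. Hence
$\ve^2(\partial_t+\cL_\ve)(\phi\Psi)=\phi(h_\psi-\psi)+O(\ve)$, which gives \eqref{eqm}.
\end{proof}

\subsection{Zero order approximation}
By \eqref{mom}, the functions $t\mapsto\int\varphi\,d\rho^\ve(t)$ are Lipschitz up to
$O(\ve)$. A diagonal argument gives a subsequence such that
\begin{equation}\label{sub}
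\rho^\ve(t)\overset*\rightharpoonup\rho(t)\quad\text{locally uniformly in }t\ge0,
\qquad\rho(0)=\rho_0 .
\end{equation}

\begin{Definition}
The \emph{parabolic limit holds} along a subsequence if \eqref{sub} holds, $\rho$ is a
weak solution to \eqref{PL}, and $c^\ve\overset*\rightharpoonup\mu^\infty\rho$ in
$L^\infty_{w\text-*}(\R^+;\mathcal M(\R^n\times B))$.
\end{Definition}

\begin{Proposition}\label{Pred}
The parabolic limit holds along a subsequence satisfying \eqref{sub} if
\begin{equation}\label{test}
\int h\,d\rho^\ve\to\int h\,d\rho
\end{equation}
for all $h$ of the form $\phi\D_{ij}$, $\phi b_i$ or $\phi h_\psi$, where
$\phi\in C_c((0,\infty)\times\R^n)$ and $\psi\in C^1(B)$.
\end{Proposition}
\begin{proof}
Pass to the limit in \eqref{mom} and \eqref{eqm}. Since the masses are bounded, we may
replace $\mathbf 1_{[0,t]}$ by continuous approximations in the first, and use the
density of the span of the products $\phi\psi$ in the second.
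\end{proof}

\section{Rigorous limit procedures}\label{S4}
\subsection{Functional setting and known tools}
We use three published results.
\begin{itemize}
\item[(K)] Let $A=A^T\ge0$ and $\beta$ be Borel and bounded by $R$. If $u(t)$ is a narrowly
continuous family of probability densities solving
$\partial_tu=\nabla\nabla^T:(Au)-\nabla\cdot(\beta u)$, then
\[
\|(\det A)^{1/(n+1)}u\|_{L^{p_*}((0,T)\times\R^n)}\le C(n,R,T),\qquad p_*=1+1/n .
\]
Indeed, by \cite[Theorem 2.6]{Fig} the $u(t)$ are the marginals of an It\^o process with
these coefficients, and the bound is the dual form of Krylov's estimate
\cite[Chapter 2, \S3]{Kry}.
\item[(V)] Let $1<p\le2$. There is $\beta_p>0$ with the following property. If
$f,g_0,g_1\in L^p(\R^{1+2n})$ vanish for $v\notin B$ and
$\partial_\tau f+v\cdot\nabla_yf=g_0+\nabla_v\cdot g_1$, then $\varrho=\int f\,dv$ satisfies
\[
\|\varrho(\cdot,\cdot+h)-\varrho\|_p\le C|h|^{\beta_p}(\|f\|_p+\|g_0\|_p+\|g_1\|_p)
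\]
for all $h\in\R^n$ \cite{DLM}.
\item[(N)] There is a Lebesgue null set $\mathcal N\subset\R^2$ such that every
$x\in\R^2$ lies on a line $\ell$ with $\ell\setminus\{x\}\subset\mathcal N$. Such sets go
back to Nikodym and Davies; see \cite{Fal,CCHK}.
\end{itemize}

For a finite measure $g\ge0$ on $\R^d$ and $0<\delta\le1$, we measure concentration at
scale $\delta$ by
\[
N_\delta(g)^2=\delta^{-d}\sum_{j\in\mathbb Z^d}g\big(\delta j+[0,\delta)^d\big)^2 .
\]
The Cauchy--Schwarz inequality gives, for any Borel function $k$,
\begin{equation}\label{N1}
\iint\delta^{-d}\Big|k\Big(\frac{z-z'}\delta\Big)\Big|\,dg(z)\,dg(z')
\le N_\delta(g)^2\sum_{j\in\mathbb Z^d}\sup_{|z-j|_\infty\le1}|k(z)| .
\end{equation}
Write $\hat g(\omega)=\int e^{-iz\cdot\omega}dg(z)$. Applying \eqref{N1} to Gaussian and
Bessel kernels, and using that a Gaussian is bounded below on $[-1,1]^d$, we get
\begin{equation}\label{N2}
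\int e^{-\delta^2|\omega|^2}|\hat g|^2\,d\omega\asymp N_\delta(g)^2,\qquad
\int\jb{\delta\omega}^{-d-2}|\hat g|^2\,d\omega\le CN_\delta(g)^2 .
\end{equation}
Applying \eqref{N1} to the indicator of a ball shows that
$N_\delta(\Xi_\#g)\le CN_\delta(g)$ whenever $\Xi$ has a Lipschitz inverse.

Finally, let $G(x)=C_ne^{-\jb x}$ with $\int G=1$, and $G_\ve=\ve^{-n}G(\cdot/\ve)$. Note that
\begin{equation}\label{Har}
G_\ve(x+h)\le e^{|h|/\ve}G_\ve(x).
\end{equation}
Convolutions act on the space variable only.

\subsection{An estimate above the mean free path}
\begin{Proposition}\label{Pmac}
Let $c^\ve$ be a weak solution of mass $\bar m$. For all $\lambda,T>0$,
\[
\big\|(\mathbf 1_{\{\D\ge\lambda\I\}}\rho^\ve)*G_\ve\big\|_{L^{p_*}((0,T)\times\R^n)}
\le C\bar m,
\]
where $C$ depends only on $n$, $a$, $\lambda$, $T$ and an upper bound for $|b^\ve|$.
\end{Proposition}
\begin{proof}
We may take $\bar m=1$. Put $X=x+\ve v/(a+1)$ and $z=(v'-v)/(a+1)$. For
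$\varphi\in C_b^2$ we have, since $\int z\,d\mu(v')=-v/(a+1)$,
\begin{align*}
\cL_\ve[\varphi(X)]&=\chi b^\ve\cdot\nabla\varphi(X)+\ve^{-2}\int\big(\varphi(X+\ve z)
-\varphi(X)-\ve z\cdot\nabla\varphi(X)\big)\,d\mu(v')\\
&=\chi b^\ve\cdot\nabla\varphi(X)
+\iint_0^1(1-r)\,z^T\nabla^2\varphi(X+r\ve z)z\,dr\,d\mu(v').
\end{align*}
Choose $\varphi=\phi*G_\ve$ with $\phi\in C_c^\infty$. It follows that the positive
probability density $u(t,y)=\int G_\ve(y-X)\,dc^\ve(t)$ solves the equation in (K), with
\begin{align*}
Au&=\iiint_0^1(1-r)\,z\otimes z\,G_\ve(y-X-r\ve z)\,dr\,d\mu(v')\,dc^\ve(t),\\
\beta u&=\chi\int b^\ve G_\ve(y-X)\,dc^\ve(t).
\end{align*}
For $r\in[0,1]$ the point $X+r\ve z$ is within $\ve$ of $x$. By \eqref{Har}, all the
kernels above are therefore within a factor $e$ of $G_\ve(y-x)$. Hence $A$ and $\beta$ are
bounded uniformly in $\ve$. Moreover,
\[
\int z\otimes z\,d\mu(v')=(a+1)^{-2}\Big(\frac n{n+2}\D+v\otimes v\Big).
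\]
If $w$ is the function to be estimated, we obtain $Au\ge C^{-1}w\I$ and $u\ge w/e$. Thus
$(\det A)^{1/(n+1)}u=(u\det(Au))^{1/(n+1)}\ge C^{-1}w$, and (K) applies.
\end{proof}

\subsection{Estimates below the mean free path}
In the variables $\tau=t/\ve^2$, $y=x/\ve$, equation \eqref{KTE} reads
\begin{equation}\label{mic}
\partial_\tau f+v\cdot\nabla_yf+\nabla_v\cdot((H-av)f)+f=\mu\rho,\qquad
H=a\ve b^\ve(\ve^2\tau,\ve y).
\end{equation}
In this subsection $H(\tau,y)$ is any Borel field on $\R^{1+n}$ with $|H|\le a$ that is
$1$-Lipschitz in $y$. Let $\Xi_{\tau,\sigma}$ be the flow of $\dot y=v$,
$\dot v=H-av$ from time $\sigma$ to time $\tau$. It maps $\R^n\times B$ into itself for
$\tau\ge\sigma$. We write $\pi(y,v)=y$.

\begin{Proposition}[Averaging for measures]\label{Pavg}
Let $g_0\ge0$ be a finite measure on $\R^n\times B$, and let
$r(\tau)=(\pi\circ\Xi_{\tau,\sigma})_\#g_0$. For $L>0$ and $0<\delta\le1$,
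\[
\int_\sigma^{\sigma+L}\!\!\int\delta^2|\xi|^2e^{-\delta^2|\xi|^2}|\hat r(\tau,\xi)|^2
\,d\xi\,d\tau\le C(n,a,L)\,\delta\,N_\delta(g_0)^2 .
\]
\end{Proposition}
\begin{proof}
Let $g(\tau)=(\Xi_{\tau,\sigma})_\#g_0$ and $N=N_\delta(g_0)$. The flow is bi-Lipschitz, so
$N_\delta(g(\tau))\le CN$ on $[\sigma,\sigma+L]$. With $(\xi,\zeta)$ dual to $(y,v)$, define
\[
m(\xi,\zeta)=\delta\,\frac{\xi\cdot\zeta}{\jb\zeta}\,e^{-\delta^2|\xi|^2}
\jb{\delta\zeta}^{-2n-2},\qquad
\Gamma(y,v)=\iint e^{i(y\cdot\xi+v\cdot\zeta)}m\,d\xi\,d\zeta\in C_b^1,
\]
and
\[
E(\tau)=\iint m|\hat g|^2\,d\xi\,d\zeta=\iint\Gamma(y-y',v-v')\,dg\,dg' .
\]
Here $dg'$ stands for $dg(y',v')$. We differentiate along characteristics, and write the
transport and friction terms in Fourier variables. This gives
\begin{equation}\label{dE}
\iint\xi\cdot\nabla_\zeta m\,|\hat g|^2=-E'+a\iint\nabla_\zeta\cdot(\zeta m)|\hat g|^2+P,
\end{equation}
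where
\[
P=\iint(H(\tau,y)-H(\tau,y'))\cdot\nabla_v\Gamma(y-y',v-v')\,dg\,dg'.
\]
Put $\Theta=\jb{(\delta\xi,\delta\zeta)}^{-2n-2}$. By \eqref{N2},
$\iint\Theta|\hat g|^2\le CN^2$. Direct differentiation gives
$|m|+|\nabla_\zeta\cdot(\zeta m)|\le C\Theta$. Since
$\xi\cdot\nabla_\zeta(\xi\cdot\zeta/\jb\zeta)\ge|\xi|^2\jb\zeta^{-3}$ and $\delta\le1$, it also gives
\[
\xi\cdot\nabla_\zeta m\ge\delta|\xi|^2e^{-\delta^2|\xi|^2}\jb\zeta^{-2n-5}-C\Theta .
\]

To bound $P$, write $\Gamma=\sum_j\delta^{-n}k_j(y/\delta)\,l_j(v)$ with fixed Schwartz
functions $k_j$, where
\[
\partial_kl_j(v)=i\delta^{-n-1}\int e^{i\omega\cdot v/\delta}p_{jk}(\omega)\,d\omega,\qquad
p_{jk}(\omega)=\frac{\omega_j\omega_k\jb\omega^{-2n-2}}{(\delta^2+|\omega|^2)^{1/2}} .
\]
Uniformly in $\delta$, the derivatives of $p_{jk}$ of order $l$ are
$O(|\omega|^{1-l}\jb\omega^{-2n-2})$. After integration by parts, a smooth dyadic piece
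$|\omega|\sim2^\nu$ contributes at most
$C2^{\nu(n+1)}\jb{2^\nu}^{-2n-2}\jb{2^\nu v/\delta}^{-n-2}$ to the integral. The sum over
$\nu\in\mathbb Z$ is at most $C\jb{v/\delta}^{-n-1}$. Consequently
\[
|y|\,|\nabla_v\Gamma(y,v)|\le C\delta^{-2n}\jb{y/\delta}^{-n-1}\jb{v/\delta}^{-n-1}.
\]
As $H$ is $1$-Lipschitz, \eqref{N1} yields $|P|\le CN^2$.

Integrating \eqref{dE} in time, we conclude that
\[
\int_\sigma^{\sigma+L}\!\!\iint\delta|\xi|^2e^{-\delta^2|\xi|^2}\jb\zeta^{-2n-5}|\hat g|^2
\,d\xi\,d\zeta\,d\tau\le CN^2 .
\]
Finally, $g$ is supported in $\{v\in B\}$. So $\hat r(\xi)=\hat g(\xi,0)$ is the integral of
$\hat g(\xi,\cdot)$ against a fixed Schwartz function, and
$|\hat r(\xi)|^2\le C\int\jb\zeta^{-2n-5}|\hat g(\xi,\zeta)|^2d\zeta$.
\end{proof}

Now let $\mu'_{\tau,y}$ be a Borel family of nonnegative measures on $B$, of mass at most
one, such that
\begin{equation}\label{Frmu}
\mu'_{\tau,y}(B_r(v))\le C_0r^{s+1}\qquad(v\in\R^n,\ 0<r\le1).
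\end{equation}
For a family $\varrho(\sigma)$ of nonnegative measures on $\R^n$ define
\[
(\cT\varrho)(\tau)=\int_{\tau-L}^\tau e^{-(\tau-\sigma)}
(\pi\circ\Xi_{\tau,\sigma})_\#(\mu'\varrho)(\sigma)\,d\sigma .
\]
This operator describes one turn followed by a flight of duration at most $L$.

\begin{Proposition}[Smoothing by finitely many flights]\label{Psm}
If $n-2<s\le n-1$, there is an integer $K=K(n,s)$ such that
\[
\|\cT^K\varrho\|_{L^{p_*}(\R^{1+n})}\le C(n,a,s,L,C_0)\,\|\varrho*G\|_{L^{p_*}(\R^{1+n})}.
\]
\end{Proposition}
\begin{proof}
Let $\gamma=s+2-n>0$. Decreasing $s$ slightly, we may assume that $n/\gamma$ is not an
integer. If $Y,V$ are grid cubes of side $\delta$, then
$(\mu'\varrho(\sigma))(Y\times V)\le C\delta^{s+1}\varrho(\sigma)(Y)$ by \eqref{Frmu}. Hence
\begin{equation}\label{lift}
N_\delta(\mu'\varrho(\sigma))^2\le C\delta^{s+1-n}N_\delta(\varrho(\sigma))^2 .
\end{equation}
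Put $I_\delta(\varrho)=\iint e^{-\delta^2|\xi|^2}|\hat\varrho(\tau,\xi)|^2d\xi\,d\tau$. Apply the
Cauchy--Schwarz inequality in $\sigma$, then Proposition \ref{Pavg}, \eqref{lift} and
\eqref{N2}. This gives
\[
-\delta\,\partial_\delta I_\delta(\cT\varrho)
=2\iint\delta^2|\xi|^2e^{-\delta^2|\xi|^2}|\widehat{\cT\varrho}|^2\,d\xi\,d\tau
\le C\delta^\gamma I_\delta(\varrho),
\]
and therefore
\begin{equation}\label{iter}
I_\delta(\cT\varrho)\le I_1(\cT\varrho)+C\int_\delta^1r^{\gamma-1}I_r(\varrho)\,dr .
\end{equation}
Let $|\varrho|$ denote the total space-time mass. For $j\ge1$, the mass of
$\cT^j\varrho(\tau)$ is at most $|\varrho|$, and so is its integral over $\tau$. Thus
$I_\delta(\cT^j\varrho)\le C\delta^{-n}|\varrho|^2$. Induction with \eqref{iter} gives
\[
I_\delta(\cT^{j+1}\varrho)\le C_j\max(1,\delta^{j\gamma-n})|\varrho|^2 .
\]
Take $K=\lfloor n/\gamma\rfloor+2$ and let $\delta\to0$. We obtain
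$\|\cT^K\varrho\|_{L^2}\le C|\varrho|$.

Now split $\varrho=\sum_Y\varrho_Y$ along the unit cubes $Y$ of $\R^{1+n}$. Each
$\cT^K\varrho_Y$ is supported within distance $2KL$ of $Y$, so these supports have bounded
volume and bounded overlap. Since $p_*\le2$,
\[
\|\cT^K\varrho\|_{p_*}^{p_*}\le C\sum_Y|\varrho_Y|^{p_*}
\le C\sum_Y\Big(\int_Y\varrho*G\Big)^{p_*}\le C\|\varrho*G\|_{p_*}^{p_*}.\qedhere
\]
\end{proof}

\subsection{Main results and their proofs}
\begin{Definition}\label{Dreg}
A point of $(0,\infty)\times\R^n$ is \emph{regular} if it has a neighbourhood on which
\begin{enumerate}
\item $\F$ and $\nabla_xQ$ are Lipschitz in $x$, uniformly in $t$;
\item for some $s\in(n-2,n-1]$ and every $\eta>0$, there are a constant $C_\eta$ and a
Borel family of measures $0\le q'\le q$ with $q'(t,x)(S)\ge1-\eta$ and
\begin{equation}\label{Fr}
q'(t,x)(B_r(\theta))\le C_\eta r^s\qquad(\theta\in S,\ r>0).
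\end{equation}
\end{enumerate}
\end{Definition}

\begin{Theorem}[Parabolic limit]\label{T1}
Let Assumptions \ref{A0} hold. Let $\Sigma\subset(0,\infty)\times\R^n$ be the set of
discontinuity points of $(q,b)$, with the weak topology on $q$. Suppose that
\begin{enumerate}
\item[(a)] each point of $\Sigma$ has a neighbourhood on which $\D\ge\lambda\I$ for some
$\lambda>0$;
\item[(b)] Lebesgue almost every point of $\Sigma$ is regular.
\end{enumerate}
Then, for any weak solutions $c^\ve$ to \eqref{KTE} with weak-$*$ convergent initial data,
the parabolic limit holds along a subsequence.
\end{Theorem}

\begin{Remark}\label{Rcases}
Condition (a) is automatic at regular points. Indeed, for a unit vector $e$, the band
$\{|\theta\cdot e|\le r\}$ is covered by $Cr^{2-n}$ caps of radius $r$. With $\eta=1/2$ its
$q'$-measure is at most $1/4$ for a small fixed $r$, and then $e^T\D e\ge r^2/4$.
The theorem covers the following cases.
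\begin{enumerate}
\item $\Sigma=\emptyset$. This contains the parabolic limit theorem of \cite{ZS}.
\item $\Sigma$ is a null set, such as a union of interfaces, and (a) holds. Here $q$ may
consist of Dirac masses and $b$ may jump. This is a kinetic counterpart of \cite{KL}.
\item $\F$ and $\nabla_xQ$ are Lipschitz in $x$, and $q$ is any Borel family with
$q(t,x)(B_r(\theta))\le Cr^s$ for some $s>n-2$. In the plane, any positive $s$ will do.
\item $\F$ and $\nabla_xQ$ are Lipschitz in $x$, and the $q(t,x)$ have uniformly
integrable densities. Truncating the densities gives \eqref{Fr} with $s=n-1$.
\end{enumerate}
\end{Remark}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix a subsequence satisfying \eqref{sub}.

\emph{Step 1: absolute continuity.} Let $\D\ge\lambda\I$ on a bounded open set $O$, and let
$\phi\in C_c(O)$. Since $\phi*G_\ve\to\phi$ uniformly,
\[
\int\phi\,d\rho=\lim\int\phi\,\big[(\mathbf 1_{\{\D\ge\lambda\I\}}\rho^\ve)*G_\ve\big]\,dx\,dt .
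\]
By Proposition \ref{Pmac}, $\rho\in L^{p_*}(O)$. Let $\Omega$ be the open set of regular
points. By (a) and Remark \ref{Rcases}, $\rho$ is absolutely continuous near
$\Sigma\cup\Omega$. By (b), $\rho(\Sigma\setminus\Omega)=0$.

\emph{Step 2: no concentration near regular points.} Let $Z$ be a closed cylinder (an
interval times a ball) on which both conditions of Definition \ref{Dreg} hold, and let $Z'$
be a closed cylinder in its interior. Fix $\eta\in(0,1)$ and put $L=\log(1/\eta)$.

On $Z$, let $\mu'\le\mu$ be obtained from $q'$ as $\mu$ is from $q$. Set $\mu'=0$ elsewhere.
Then \eqref{Frmu} holds. In fact, $\mu'(B_r(v))\le(3r)^n$ if $|v|\le2r$, and otherwise
$\mu'(B_r(v))\le Cr|v|^{n-1}(r/|v|)^s$. Extend $b^\ve$ from $Z$ by composing with the
nearest point projection onto the ball, and by zero at other times. For small $\ve$ the
corresponding field $H$ in \eqref{mic} satisfies $|H|\le a$ and is $1$-Lipschitz in $y$.
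Define $\cT$ with these $\mu'$, $H$ and $L$, and view it in the variables $(t,x)$.

Let $Z'_\ve$ be the closed $2KL\ve$-neighbourhood of $Z'$. We claim that, for small $\ve$,
\begin{equation}\label{dom}
0\le\varrho\le\mathbf 1_{Z'_\ve}\rho^\ve\quad\Longrightarrow\quad\cT\varrho\le\rho^\ve .
\end{equation}
Choose a smooth cut-off $0\le\phi(x)\le1$, supported in the ball of $Z$ and equal to $1$
near the ball of $Z'$. On the time interval of $Z$, the measure $\phi f$ solves \eqref{mic}
with the extended field and with the source $\phi\mu\rho^\ve+(v\cdot\nabla_y\phi)f$. The
field is Lipschitz, so $\phi f$ is given by Duhamel's formula, started at time $\tau-L$.
In that time a characteristic moves by at most $L\ve$ in $x$. Thus the second source term
does not reach the support of $\cT\varrho$. All other terms are nonnegative, and
$\mu'\varrho\le\phi\mu\rho^\ve$. This proves \eqref{dom}.

Let $r^\ve=\cT^K(\mathbf 1_{Z'}\rho^\ve)$. Applying \eqref{dom} $K$ times gives
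$r^\ve\le\mathbf 1_{Z'_\ve}\rho^\ve$. Each application of $\cT$ retains at least the fraction
$(1-\eta)(1-e^{-L})=(1-\eta)^2$ of the mass. Hence the nonnegative measure
$\mathbf 1_{Z'}(\rho^\ve-r^\ve)$ has mass at most
\[
2K\eta\,\rho^\ve(Z')+\rho^\ve(Z'_\ve\setminus Z')\le C\eta+o(1).
\]
Here $C$ is independent of $\eta$, and we used \eqref{sub} and $\rho(\partial Z')=0$.
Moreover, $\D\ge\lambda\I$ on $Z$. So Proposition \ref{Psm}, rescaled, and Proposition
\ref{Pmac} give
\[
\|r^\ve\|_{p_*}\le C_\eta'\|(\mathbf 1_{Z'}\rho^\ve)*G_\ve\|_{p_*}\le C''_\eta .
\]

Let $h$ be Borel, with $|h|\le1$ and compact support in the interior of $Z'$. Choose
continuous functions $h_j$ with the same properties that converge to $h$ almost
everywhere. Then
\[
\limsup_{\ve\to0}\Big|\int h\,d(\rho^\ve-\rho)\Big|
\le C''_\eta\|h-h_j\|_{n+1}+2C\eta+\int|h-h_j|\,d\rho .
\]
Let $j\to\infty$ and then $\eta\to0$. With a partition of unity, this proves \eqref{test}
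for every bounded Borel $h$ with compact support in $\Omega$.

\emph{Step 3: conclusion.} Each function $h$ in Proposition \ref{Pred} is bounded, compactly
supported and continuous at every point outside $\Sigma$. Choose $\phi_j\in C_c(\Omega)$
with $0\le\phi_j\le1$ and $\phi_j=1$ on open sets $O_j$ increasing to $\Omega$. Step 2 applies
to $h\phi_j$. The discontinuities of $h(1-\phi_j)$ lie in
$\Sigma_j=(\Sigma\cap\operatorname{supp}h)\setminus O_j$. Comparing this function with its upper
and lower semicontinuous envelopes, we find
\[
\limsup_{\ve\to0}\Big|\int h\,d(\rho^\ve-\rho)\Big|\le2\|h\|_\infty\,\rho(\Sigma_j).
\]
The right-hand side tends to zero by Step 1. Proposition \ref{Pred} completes the proof.
\end{proof}

For integrable fiber distributions, the tactic field may be rough as well.

\begin{Theorem}[Measurable coefficients]\label{T2}
Let Assumptions \ref{A0} hold. Suppose that, for some $p_0>1$, the $q(t,x)$ have densities
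bounded in $L^{p_0}(S)$, and the initial data are weak-$*$ convergent and bounded in
$L^1\cap L^{p_0}$. Then there are $p>1$ and weak solutions $c^\ve$ to \eqref{KTE} that are
bounded in $L^p((0,T)\times\R^n\times B)$ for each $T$, uniformly in $\ve$. For any weak
solutions with this bound, the parabolic limit holds along a subsequence.
\end{Theorem}
\begin{proof}
The bound implies that $\rho^\ve\rightharpoonup\rho$ weakly in $L^p$ along the subsequence
\eqref{sub}, which gives \eqref{test}. It remains to construct the solutions.

By H\"older's inequality, the band $\{|\theta\cdot e|\le r\}$ has $q$-measure at most
$Cr^{1-1/p_0}$. Thus $\D\ge\lambda\I$ everywhere for some $\lambda>0$. Choose
$1<p\le\min(p_0,p_*)$ with $\kappa=1-an(1-1/p)>0$. First replace $b^\ve$ by a mollification
in $x$, and let $f$ be the solution to \eqref{mic} from Proposition \ref{Pex}. No constant
below depends on $\ve$ or on the mollification.

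The flow has Jacobian $e^{-an(\tau-\sigma)}$. So Duhamel's formula gives, for
$\tau\ge\tau_0\ge0$,
\begin{equation}\label{Lp}
\|f(\tau)\|_p\le e^{-\kappa(\tau-\tau_0)}\|f(\tau_0)\|_p
+C\int_{\tau_0}^\tau e^{-\kappa(\tau-\sigma)}\|\rho(\sigma)\|_p\,d\sigma .
\end{equation}
Since $\|\rho\|_p\le C\|f\|_p$, the norm of $f$ grows by at most a fixed factor in unit time.
Let $T\ge3$ and $J=(0,T/\ve^2)$. Take $\phi\in C_c^1(J)$ with $0\le\phi\le1$ and
$|\phi'|\le2$, equal to $1$ on $J'=[1,T/\ve^2-1]$. Use Young's inequality in \eqref{Lp}, and
the growth bound on the two end intervals. This gives
\[
\|f\|_{L^p(J)}\le C\|f(0)\|_p+C\|\phi\rho\|_p .
\]
On the other hand,
\[
(\partial_\tau+v\cdot\nabla_y)(\phi f)=\phi'f+\phi(\mu\rho-f)+\nabla_v\cdot((av-H)\phi f).
\]
By (V), and since $G_\delta\le\delta^{-n}G$ for $\delta\le1$,
\[
\|\phi\rho\|_p\le C\delta^{\beta_p}\|f\|_{L^p(J)}+\delta^{-n}\|\rho*G\|_{L^p(J)} .
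\]
Fix $\delta$ small enough to absorb the first term. In the original variables we obtain
\[
\|c^\ve\|_{L^p((0,T)\times\R^n\times B)}\le C\ve^{2/p}\|c_0^\ve\|_p
+C\|\rho^\ve*G_\ve\|_{L^p((0,T)\times\R^n)} .
\]
The last norm is bounded by interpolation between the mass bound and Proposition
\ref{Pmac}, whose proof applies equally to the mollified field.

Now fix $\ve$ and remove the mollification. The fields converge boundedly almost
everywhere, and a subsequence of the solutions converges weakly in $L^p$ on bounded time
intervals. The limit is a weak solution to \eqref{KTE} with the same bound.
\end{proof}

\begin{Corollary}[Convergence of the whole sequence]\label{Cor}
In Theorems \ref{T1} and \ref{T2}, no subsequence is needed if $\D\ge\lambda\I$ everywhere for
some $\lambda>0$ and either $\D$ is continuous, or $n=2$ and $\D$ is independent of time.
\end{Corollary}
\begin{proof}
In both cases the martingale problem for $\alpha\D:\nabla^2$ is well posed
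\cite[Theorem 7.2.1 and Exercise 7.3.4]{SV}. By Girsanov's theorem it remains so after adding
the bounded drift $\chi b$. By \cite[Theorem 2.6]{Fig}, equation \eqref{PL} then has only one
weak solution with initial value $\rho_0$.
\end{proof}

We now show that the endpoints $s=n-2$ and $p_0=1$ have to be excluded.

\begin{Theorem}[Failure at the threshold]\label{T3}
Let $n\ge2$, $a>0$, $\eta>0$ and $Q\equiv0$. There are a nonempty open set $W\subset\R^2$ with
$|W|<\eta$, and a Borel fiber distribution $q(x)$ invariant under $\theta\mapsto-\theta$, with
the following properties.
\begin{enumerate}
\item Each $q(x)$ has a bounded density, and $q(x)(B_r(\theta))\le C_nr^{n-2}$ for all $x$,
$\theta$ and $r$.
\item $\D=\I/n$ on $W\times\R^{n-2}$, and
$\D=\big(\I+\frac12(e_1\otimes e_1-e_2\otimes e_2)\big)/n$ elsewhere.
\item Let $0\le\rho_0\in C_c^\infty(W\times\R^{n-2})$ be nonzero and $c_0^\ve=\rho_0/|B|$.
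Then the unique weak solutions to \eqref{KTE} are absolutely continuous, and $\rho^\ve$
converges to the solution of $\partial_t\rho=\frac\alpha n\Delta\rho$, $\rho(0)=\rho_0$. This
limit is not a weak solution to \eqref{PL}.
\end{enumerate}
\end{Theorem}
\begin{proof}
\emph{Step 1: the set $W$.} Write $e(\vartheta)=(\cos\vartheta,\sin\vartheta)$. Cover
$\R/\pi\mathbb Z$ by finitely many open arcs of length $\pi/12$. For one of them, $I$, the set
$A$ of points having a line as in (N) with direction in $I$ has positive outer measure. By
the Lebesgue density theorem, $A+\mathbb Q^2$ meets every measurable set of positive measure.

Let $R$ be the rotation by $\pi/3$. Choose an open set $U$ with $|U|<\eta$ that contains the
null set $\bigcup_{j=0}^2R^j(\mathcal N+\mathbb Q^2)$. Call $\vartheta$ \emph{admissible at $x$} if
the closed segment $x+[-1/a,1/a]e(\vartheta)$ lies in $U$. This is an open condition on
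$(x,\vartheta)$. Hence the set $W_j$ of points with an admissible direction in $I_j=I+j\pi/3$ is
open. It contains $U\cap R^j(A+\mathbb Q^2)$, so $|U\setminus W_j|=0$. Put $W=W_0\cap W_1\cap W_2$.
Then $W\subset U$ and $|U\setminus W|=0$.

\emph{Step 2: the fibers.} Each point of $W$ has a neighbourhood $V\subset W$ and subarcs
$I_j'\subset I_j$ whose directions are admissible at every point of $V$. Take smooth
$\pi$-periodic probability densities $p_j$ on $\R/2\pi\mathbb Z$, supported in $I'_j$ modulo
$\pi$. The three numbers $\int e^{2i\vartheta}p_j\,d\vartheta$ are nonzero, and the gaps between
their consecutive arguments are at most $5\pi/6$. So some convex combination of them
vanishes. A partition of unity on $W$ now gives smooth $\pi$-periodic probability densities
$p(x,\cdot)$, carried by the directions admissible at $x$, with
\[
m(x):=\int e^{2i\vartheta}p(x,\vartheta)\,d\vartheta=0\qquad(x\in W).
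\]
For $x\notin W$ let $p(x,\vartheta)=(1+\cos2\vartheta)/(2\pi)$, so that $m(x)=1/2$.

Write $x'=(x_1,x_2)$ and $\theta'=(\theta_1,\theta_2)=|\theta'|e(\vartheta)$. Let $q(x)$ have the
density $2\pi p(x',\vartheta)$ with respect to the uniform probability measure on $S$. Under
that measure, $\vartheta$ is uniform and independent of $(|\theta'|,\theta_3,\dots,\theta_n)$, and
$|\theta'|^2$ has mean $2/n$. Therefore
\[
\D=\tfrac1n\big(\I+m(x')(e_1\otimes e_1-e_2\otimes e_2)\big),
\]
which is assertion 2. Conditionally on $\vartheta$, the direction $\theta$ lies on half of a
great $(n-2)$-sphere, with density proportional to $|\theta'|$. Each such conditional law gives
mass at most $C_nr^{n-2}$ to a cap of radius $r$. This proves assertion 1.

\emph{Step 3: confinement.} Use the series $f=\sum_kf_k$ of Proposition \ref{Pex}. Since
$Q\equiv0$, a flight with initial velocity $v$ displaces a cell by
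$\ve v(1-e^{-a\tau})/a$. Each $f_k$ is absolutely continuous, because $c_0^\ve$ and all
$\mu_x$ are, and the flow is an invertible linear map.

For small $\ve$, the spatial marginal of $f_0$ is carried by $W\times\R^{n-2}$ (in the variable
$x$). Suppose that the same is true for $f_k$. The next flight follows an admissible direction,
so the marginal of $f_{k+1}$ is carried by $U\times\R^{n-2}$. Being absolutely continuous, it is
carried by $W\times\R^{n-2}$. Thus $\D=\I/n$ holds $\rho^\ve$-almost everywhere. By \eqref{mom},
every limit point of $\rho^\ve$ solves the stated heat equation, and hence the whole sequence
converges.

The limit $\rho$ is positive everywhere for $t>0$. If it also solved \eqref{PL}, subtraction of
the two equations would give
\[
\int_0^1\!\!\int_{x'\notin W}(\partial_{11}\varphi-\partial_{22}\varphi)\,\rho\,dx\,dt=0
\qquad\text{for all }\varphi\in C_c^2(\R^n).
\]
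Take $\varphi=x_1^2\phi(x/l)$, with $\phi\in C_c^\infty$ equal to $1$ near the origin, and let
$l\to\infty$. By dominated convergence, $\rho$ vanishes almost everywhere on
$(0,1)\times\{x'\notin W\}$. This is a contradiction.
\end{proof}

\begin{Remark}
The solutions in Theorem \ref{T3} are integrable functions, so changing $q$ on a null set does
not affect the example. For $n=2$, the density of $q$ is smooth on $W\times S$, and equals one
fixed smooth anisotropic density outside the arbitrarily small set $W$. The population
nevertheless spreads isotropically. The example also shows that \eqref{Fr} must hold locally
uniformly in $x$: at each single point, $q$ satisfies it with $s=n-1$.
\end{Remark}

\section{Discussion and outlook}\label{S5}
Theorems \ref{T1} and \ref{T3} give a dichotomy. Fix Lipschitz $\F$ and $\nabla_xQ$, and
consider the Borel fiber distributions satisfying $q(B_r(\theta))\le Cr^s$ uniformly. If
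$s>n-2$, the parabolic limit holds for all of them. If $s\le n-2$, it fails for some of them
already when $Q\equiv0$. For densities bounded in $L^p$, Theorems \ref{T2} and \ref{T3} place
the dividing line at $p=1$. In modelling terms, the tensor $\D[q]$ describes the spread through
a rough tissue provided that the fiber directions are uniformly dispersed. Otherwise the fibers
can channel all cells into a small part of the tissue, and the macroscopic equation then
reflects only that part.

Several questions are not settled here. We do not know whether the Lipschitz condition in
Definition \ref{Dreg} can be dropped for singular $q$ or for arbitrary measure-valued solutions.
Theorem \ref{T2} removes it only for $L^p$ densities and suitable solutions. We have not treated
bounds such as $q(B_r(\theta))\le Cr^{n-2}|\log r|^{-\beta}$, which lie between the two cases. For
$n\ge3$ and discontinuous $\D$, the martingale problem for the limit can have several solutions
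\cite{Nad}, and we do not know whether the KTE selects one. The hyperbolic scaling and the
nonlinear couplings proposed in \cite{ZS} are also not addressed. For the latter it may be
useful that the bound in Theorem \ref{T2} involves no derivative of $q$ or of the tactic field.

\appendix
\section{Appendix}
The existence argument of \cite{ZS} uses the continuity of $q$ as a standing assumption. The
following standard construction does not need it.

\begin{Proposition}[Solvability of the KTE]\label{Pex}
Let $q$ be as in Assumptions \ref{A0}. Let $H$ be Borel, with $|H|\le a$, and Lipschitz in $y$
uniformly in $\tau$. For each finite initial measure $f(0)\ge0$ on $\R^n\times B$, equation
\eqref{mic} has exactly one weak solution. It is $f=\sum_{k\ge0}f_k$, where
\[
f_0(\tau)=e^{-\tau}(\Xi_{\tau,0})_\#f(0),\qquad
f_{k+1}(\tau)=\int_0^\tau e^{-(\tau-\sigma)}(\Xi_{\tau,\sigma})_\#
\big(\mu\,\pi_\#f_k(\sigma)\big)\,d\sigma .
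\]
If $f(0)\in L^p$ and the densities of $q$ are bounded in $L^p(S)$, then
$f\in L^\infty_{\rm loc}([0,\infty);L^p)$.
\end{Proposition}
\begin{proof}
The flow preserves $\R^n\times B$, and $f_k(\tau)$ carries the fraction $e^{-\tau}\tau^k/k!$ of
the initial mass. So the series converges in total variation, conserves mass and satisfies
Duhamel's formula. For a Lipschitz field, that formula is equivalent to the weak formulation.
Uniqueness follows from Gronwall's lemma in the total variation norm. Under the $L^p$
hypotheses, the Jacobian $e^{-an(\tau-\sigma)}$ and induction give
$\|f_k(\tau)\|_p\le e^{an\tau}(C\tau)^k\|f(0)\|_p/k!$, which is summable.
\end{proof}

\end{document}
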